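\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,slashed}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Corollary}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pdd}{\slashed{\partial}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sea}{\mathrm{sea}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\F}{\mathrm{F}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\WF}{WF}

\title[The Fermionic Projector in an External Potential]{The Fermionic Projector in an External Potential: Convergence, Hadamard Property and a Criterion for Causality}
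\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The perturbation expansions of the fermionic projector are summed in terms of the scattering operator. They converge if the time integral of the sup-norm of the potential is less than $\pi/2$, and this constant is optimal. The non-perturbative fermionic projector is shown to have a causal light-cone expansion, and thus to be of Hadamard form, for potentials of arbitrary size. A necessary and sufficient condition is given for a linear combination of operator products to have a causal light-cone expansion. This answers a question of Finster and Tolksdorf.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The Dirac sea in a time-dependent external potential $\B$ can be described by the causal perturbation expansion of the fermionic projector \cite{sea,grotz}, whose singularities were analyzed in \cite{light}. Finster and Tolksdorf \cite{FT} compared four expansions: those with spatial and with mass normalization, the retarded one, and the one with Feynman propagators. They proved that to every order, each of the four has a causal light-cone expansion, meaning that the singularities at $(x,y)$ involve the potential only along the segment $\overline{xy}$ \cite[Theorem~6.4]{FT}. This is a statement on formal power series, and they left open whether a simple criterion decides which operator products are causal. Individual non-causal products are computed in \cite[Appendix~F]{PFP} and \cite[Appendix~C]{lin}.

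A non-perturbative fermionic projector was defined in \cite{infinite}. The best result on its singularities known to us is due to Finster, Murro and R\"oken \cite[Theorem~1.3]{FMR}. It yields the Hadamard form under the condition
\[ \|\B\| := \int_{-\infty}^\infty \sup_{\vec x}|\B(t,\vec x)|\,dt < \sqrt2-1 \]
and under decay assumptions in time. Smallness is also assumed in the textbook treatment \cite[Chapter~19]{intro}.

We go beyond these results in three respects.
\begin{itemize}
\item[(1)] The four expansions converge if $\|\B\|<\pi/2$, and no larger constant will do (Theorem~\ref{thmconv} and Proposition~\ref{prpsharp}).
\item[(2)] The fermionic projector has a causal light-cone expansion non-perturbatively, with \emph{no bound on $\|\B\|$} (Theorem~\ref{thmlight}). In particular, the smallness assumption in \cite{FMR} can be dropped.
\item[(3)] Causality of a linear combination of operator products is \emph{equivalent} to an elementary condition on its coefficients. To each order, and modulo high-energy contributions, the causal combinations form a three-dimensional space (Theorem~\ref{thmcrit}).
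\end{itemize}

Several of our tools are borrowed. The identities for the mean and the difference of two involutions belong to the theory of pairs of projections (see \cite{ASS}). Together with definite subspaces of a Krein space, they have been applied to propagators in \cite{DG}. That the off-diagonal blocks of the scattering operator are smoothing is known in various settings \cite{Ruij,FMR,GS}, as is the Hadamard property of the incoming state \cite{GS}. Separating frequencies with wave front sets goes back to \cite{Rad,SV}. We include proofs of the versions needed here.

The four expansions are summed in Section~\ref{secsum}, and their convergence is studied in Section~\ref{secconv}. Section~\ref{seclight} treats the light-cone expansion for large potentials, and Section~\ref{seccrit} contains the criterion. In Section~\ref{secloop} we deduce a Furry theorem to all orders. Appendix~\ref{appA} identifies the summed fermionic projector with that of \cite{infinite,FMR}.

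\section{The Perturbation Expansions in Closed Form} \label{secsum}
\subsection{Preliminaries}
Let $M$ be Minkowski space with signature $(+---)$, and fix a mass $m>0$. We consider the Dirac equation $(i\Pdd+\B-m)\psi=0$ in the Dirac representation. On $\Hi=L^2(\R^3,\C^4)$ it reads
\[ i\partial_t\psi=(H+V(t))\,\psi,\qquad H=\gamma^0(-i\vec\gamma\vec\nabla+m),\qquad V=-\gamma^0\B . \]
Let $E_\pm$ be the positive and negative spectral projections of $H$, and let $\epsilon=E_+-E_-$. We write $|\B(t)|$ for the supremum over $\vec x$ of the operator norm of the matrix $\B(t,\vec x)$.

\begin{Def}
A smooth matrix-valued potential $\B$ is {\bf admissible} if $\int|\partial_t^j\B(t)|\,dt<\infty$ for all $j\ge0$. It is {\bf symmetric} if $\gamma^0\B$ is Hermitian.
\end{Def}
\noindent All potentials below are admissible. This includes the potentials in \cite[Theorem~1.3]{FMR}.

We regard a kernel $F(x,y)$ as a family of operators $F(t,t')$ on $\Hi$. The vacuum distributions of \cite{FT} then are
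\begin{equation}\label{vac}
k(t,t')=\frac{1}{2\pi}\,e^{-i(t-t')H}\gamma^0,\qquad P_\pm=\pm E_\pm k,\qquad s(t,t')=-i\pi\sgn(t-t')\,k(t,t'),
\end{equation}
together with $p=\epsilon k$ and the Green's functions
\[ s^\vee=s+i\pi k,\qquad s^\wedge=s-i\pi k,\qquad s^\pm=s\pm i\pi p . \]
These operators map $L^1(\R,\Hi)$ to $L^\infty(\R,\Hi)$, and $\B$ maps back, so all products below exist. For each Green's function put $\tilde s^\bullet=\sum_n(-s^\bullet\B)^ns^\bullet$, and let $\tilde k=(\tilde s^\vee-\tilde s^\wedge)/(2\pi i)$. The retarded and Feynman expansions of \cite[Section~5]{FT} are
\begin{equation}\label{retF}
P^\sea_\wedge=\sum_{j,l\ge0}(-s^\wedge\B)^jP_-(-\B s^\vee)^l,\qquad
P^\sea_\F=\sum_{j,l\ge0}(-s^-\B)^jP_-(-\B s^+)^l .
\end{equation}

The other two expansions are defined in \cite[Section~3]{FT} as follows. Put
\[ b^<=\sum_n(-s\B)^n,\qquad b^>=\sum_n(-\B s)^n,\qquad b=\B\, b^< . \]
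The series $\tilde k$ consists of terms $b^<k\cdots k\,b^>$. Such terms are multiplied by the rule
\begin{equation}\label{rule}
k\,b^>\cdot b^<k=p+\pi^2\,k\,b\,p\,b\,k .
\end{equation}
For $f$ holomorphic near $\pm1$, the series $f(\tilde k)$ is the Cauchy integral of the resolvent for this product around $\pm1$. With $\chi$ the characteristic function of the open left half-plane, the expansions with spatial and mass normalization are
\[ P^\sea=-(\lambda\chi)(\tilde k),\qquad P^\sea_\res=\chi(\tilde k). \]
The $n$-th order of the resolvent is rational in $\lambda$, with poles of order at most $n+1$ at $0,\pm1$. Hence, up to order $n$, one may replace $f$ by a polynomial which has the same $n$-jets at $\pm1$ and vanishing $n$-jet at $0$. This polynomial is then evaluated with \eqref{rule}.

\subsection{The Mean of the Incoming and Outgoing Frequency Splittings}
Let $W(t,t')$ be the propagator of the equation $i\dot\phi=e^{itH}V(t)e^{-itH}\phi$. Its Dyson series converges in norm for all $t,t'\in[-\infty,\infty]$, and $\|W(t,t')\|\le e^{\|\B\|}$. The wave operator and the scattering operator are
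\[ \Omega(t)=e^{-itH}\,W(t,-\infty),\qquad S=W(\infty,-\infty). \]
To a bounded operator $X$ on $\Hi$ we associate the kernel
\[ \K[X](t,t')=\frac1{2\pi}\,\Omega(t)\,X\,\Omega(t')^{-1}\gamma^0 . \]
It solves the Dirac equation in $x$ and the transposed equation in $y$, and $\K[1]=\tilde k$. We set
\[ \Sigma=\tfrac12\big(S^{-1}\epsilon S+\epsilon\big),\qquad D=\tfrac12\big(S^{-1}\epsilon S-\epsilon\big). \]
Since $\epsilon$ and $S^{-1}\epsilon S$ are involutions, multiplying out gives
\begin{equation}\label{pair}
\Sigma^2+D^2=1,\qquad \Sigma D=-D\Sigma,\qquad \Sigma^2E_-=E_-\Sigma^2=-E_-\Sigma E_-=E_-S^{-1}E_-SE_- .
\end{equation}

\begin{Prp}\label{prpsum}
As formal power series in $\B$,
\begin{equation}\label{closed}
\begin{aligned}
P^\sea&=-\K[\chi(\Sigma)], & P^\sea_\res&=\K[\chi(\Sigma)\,\Sigma^{-1}],\\
P^\sea_\wedge&=-\K[E_-], & P^\sea_\F&=-\K[E_-\Sigma^{-2}].
\end{aligned}
\end{equation}
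\end{Prp}
\begin{proof}
Let $(\Psi u)(t)=(2\pi)^{-1/2}e^{-itH}u$ and $\Psi^*f=(2\pi)^{-1/2}\int e^{itH}\gamma^0f(t)\,dt$. Then $k=\Psi\Psi^*$ and $p=\Psi\epsilon\Psi^*$. Put $\kappa=\pi\Psi^*b\Psi$, a power series of bounded operators on $\Hi$ without constant term. For $s_Y=s-i\pi\Psi Y\Psi^*$ with $Y$ bounded, ordering by the number of factors $Y$ gives
\begin{equation}\label{resum}
\sum_n(-s_Y\B)^n\Psi=b^<\Psi\,(1-iY\kappa)^{-1},\qquad
\Psi^*\sum_n(-\B s_Y)^n=(1-i\kappa Y)^{-1}\Psi^*b^> .
\end{equation}
Up to the factor $(2\pi)^{-1/2}$, the first series for $Y=1$ is the Dyson series of $\Omega(t)$, and the second for $Y=-1$ is that of $\Omega(t')^{-1}\gamma^0$. Therefore
\begin{equation}\label{KX}
\K[X]=b^<\Psi\,(1-i\kappa)^{-1}X\,(1+i\kappa)^{-1}\Psi^*b^> .
\end{equation}
This yields the formula for $P^\sea_\wedge$, because $P_-=-\Psi E_-\Psi^*$. Moreover,
\[ S=1-i\int e^{itH}V(t)\,\Omega(t)\,dt=1+2i\kappa(1-i\kappa)^{-1}=(1+i\kappa)(1-i\kappa)^{-1}. \]

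The rule \eqref{rule} replaces $\Psi^*b^>\cdot b^<\Psi$ by
\[ \epsilon+\kappa\epsilon\kappa=\tfrac12(1+i\kappa)\,\epsilon\,(1-i\kappa)+\tfrac12(1-i\kappa)\,\epsilon\,(1+i\kappa)=(1+i\kappa)\,\Sigma\,(1-i\kappa). \]
By \eqref{KX} this means that $\K[X]\cdot\K[Y]=\K[X\Sigma Y]$. Hence $f(\tilde k)=\K[f(\Sigma)\Sigma^{-1}]$ for polynomials $f$ without constant term. Since $\Sigma=\epsilon+O(\B)$, the right side depends up to order $n$ only on the $n$-jets of $f$ at $\pm1$. The identity thus holds for all $f$, which gives the first line of \eqref{closed}.

Finally, \eqref{resum} with $Y=\pm\epsilon$ shows that $P^\sea_\F=-\K[X]$, where
\begin{align*}
X&=(1-i\kappa)(1-i\epsilon\kappa)^{-1}E_-(1+i\kappa\epsilon)^{-1}(1+i\kappa)\\
&=(E_++E_-S)^{-1}E_-(E_++S^{-1}E_-)^{-1}.
\end{align*}
This is the inverse of $E_-S^{-1}E_-SE_-$ on $E_-\Hi$, extended by zero. By \eqref{pair} it equals $E_-\Sigma^{-2}$.
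\end{proof}

If $\B$ is symmetric, then $S$ is unitary and $\Sigma$ is selfadjoint with $\|\Sigma\|\le1$. We then use \eqref{closed} as the \emph{non-perturbative definition} of the four kernels. Thus $P^\sea$ and $P^\sea_\wedge$ always exist, whereas $P^\sea_\res$ and $P^\sea_\F$ are defined if $\Sigma$ has a bounded inverse.

\section{Convergence of the Perturbation Expansions} \label{secconv}
\subsection{The Convergence Theorem}
\begin{Thm}\label{thmconv}
Let $\|\B\|<\pi/2$. Then the spectrum of $\Sigma$ does not meet the imaginary axis. The four expansions converge to the kernels \eqref{closed} in the operator norm on $\Hi$, uniformly in $t$ and $t'$. The retarded expansion converges for every value of $\|\B\|$.
\end{Thm}
\begin{proof}
Replace $\B$ by $z\B$ with $z\in\C$. Then $\Sigma$ and $\Omega(t)^{\pm1}$ are entire in $z$, with bounds uniform in $t$. This proves the last statement. It remains to show that $\Sigma-i\mu$ is invertible for all real $\mu$ if
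\[ \theta:=\tfrac12\,|z|\,\|\B\|<\pi/4 . \]
Indeed, $\Sigma^{-1}$ and the Riesz projection $\chi(\Sigma)$ are then holomorphic in a disc of radius larger than one, and Cauchy's estimates give the claim.

Choose $t_0$ with $\int_{-\infty}^{t_0}|\B(t)|\,dt=\|\B\|/2$, and put $W_\pm=W(t_0,\pm\infty)$. Since $S=W_+^{-1}W_-$, the operator $\Sigma$ is similar to
\[ \Sigma'=\tfrac12\big(W_-\epsilon W_-^{-1}+W_+\epsilon W_+^{-1}\big). \]
If $\phi(t)=W(t,t')u$ with $u\neq0$, the unit vector $\phi/\|\phi\|$ moves with speed at most $\|\dot\phi\|/\|\phi\|\le|z|\,|\B(t)|$. Let $W$ be either of the operators $W_\pm$. Then the angle between $u$ and $Wu$ is at most $\theta$. For $\phi_\pm\in WE_\pm\Hi$ it follows that $\|E_\pm\phi_\pm\|\ge\cos\theta\,\|\phi_\pm\|$, that is,
\[ \pm\la\phi_\pm,\epsilon\phi_\pm\ra\ge\cos(2\theta)\,\|\phi_\pm\|^2 . \]
Every $\phi\in\Hi$ is a sum $\phi_++\phi_-$ of such vectors, and $W\epsilon W^{-1}\phi=\phi_+-\phi_-$. The mixed terms being imaginary, we get
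\[ \re\la\phi,\epsilon\,W\epsilon W^{-1}\phi\ra=\la\phi_+,\epsilon\phi_+\ra-\la\phi_-,\epsilon\phi_-\ra\ge\tfrac12\cos(2\theta)\,\|\phi\|^2 . \]
Averaging over $W=W_\pm$, we see that the real part of $\epsilon(\Sigma'-i\mu)$ is at least $\frac12\cos(2\theta)>0$. Hence this operator is invertible.
\end{proof}

\subsection{Optimality of the Constant}
\begin{Prp}\label{prpsharp}
For every $\beta>\pi/2$ there is a symmetric potential with $\|\B\|=\beta$ such that, for all $t,t'$, the series for $P^\sea(t,t')$, $P^\sea_\res(t,t')$ and $P^\sea_\F(t,t')$ have terms which are unbounded in norm.
\end{Prp}
\begin{proof}
Choose the pseudoscalar potential with
\[ V(t)=\frac{\beta}{\pi\ell\cosh(t/\ell)}\;i\gamma^0\gamma^5,\qquad \ell>0 . \]
The Hermitian involution $i\gamma^0\gamma^5$ anticommutes with $H$. For fixed momentum $\vec k$ and $\omega=(|\vec k|^2+m^2)^{1/2}$, the equation with potential $z\B$ therefore splits into two copies of the two-level system with Hamiltonian
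\[ \omega\,\sigma^3+\frac{z\beta}{\pi\ell\cosh(t/\ell)}\,\sigma^1 . \]
For real $z$, its transition probability is $\sin^2(z\beta)/\cosh^2(\pi\omega\ell)$ by the formula of Rosen and Zener \cite{RZ}. By \eqref{pair}, its analogue for $E_+$, and analytic continuation, $\Sigma^2$ is the scalar
\[ \Delta(z)=1-\frac{\sin^2(z\beta)}{\cosh^2(\pi\omega\ell)} . \]
For small $z$ we have $\chi(\Sigma)=\frac12(1-\Sigma\Delta^{-1/2})$. Write each of the three kernels as $-\K[X]$. By \eqref{pair}, the blocks $E_-XE_-$ are
\[ \tfrac12\big(1+\Delta^{1/2}\big),\qquad\tfrac12\big(1+\Delta^{-1/2}\big),\qquad\Delta^{-1}. \]
The function $\Delta$ has a simple zero at $z=(\pi/2+i\pi\omega\ell)/\beta$. If $\ell$ is small, this zero lies in the open unit disc for all $\omega$ near $m$. Thus none of the three functions extends holomorphically to the disc.

If the terms of one of the series were bounded, that series would be holomorphic for $|z|<1$. So would $X$, because $\Omega^{\pm1}$ is entire, and so would $E_-XE_-$ for almost every $\vec k$. This is a contradiction.
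\end{proof}

\section{Causality of the Light-Cone Expansion for Large Potentials} \label{seclight}
We use the notion of causality of \cite[Theorem~6.4]{FT}, measuring the remainder by its differentiability.

\begin{Def}\label{defcausal}
A kernel $F[\B]$ has a {\bf causal light-cone expansion} if for every $N$ it is, up to a function in $C^N(M\times M)$, a finite sum of terms $A[\B](x,y)\,T(x-y)$ of the following kind. The distribution $T$ is independent of $\B$ and smooth away from the light cone. The function $A[\B]$ is smooth, and its value at $(x,y)$ is determined by $\B$ and its derivatives on the segment $\overline{xy}$.
\end{Def}

Let $\zeta=x-y$, $\sigma=\zeta^2$ and $\sigma_\pm=(\zeta^0\mp i0)^2-|\vec\zeta|^2$. We introduce
\[ T_0^\pm=\frac1{4\pi^2\sigma_\pm},\qquad T_j^\pm=\frac{\sigma^{j-1}}{4\pi^2}\,\log(-\sigma_\pm)\quad(j\ge1), \]
as well as
\[ Q_0^\wedge=\Theta(\zeta^0)\,\delta(\sigma),\qquad Q_j^\wedge=\Theta(\zeta^0)\,\Theta(\sigma)\,\sigma^{j-1}\quad(j\ge1),\qquad Q_j^\vee(\zeta)=Q_j^\wedge(-\zeta). \]
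Computing the jumps of $1/\sigma$ and of the logarithm, one finds
\begin{equation}\label{jump}
T_j^+-T_j^-=\frac1{2\pi i}\,\big(Q_j^\vee-Q_j^\wedge\big).
\end{equation}
The operator $L=(i\Pdd+\B-m)\,i\Pdd$ has principal part $-\Box$. Hadamard's construction \cite[Sections~2.2--2.4]{BGP} provides smooth matrix functions $U_j$ on $M\times M$ such that
\begin{equation}\label{had}
L_x\sum_{j=0}^NU_jQ_j^\bullet=\delta(x-y)+(L_xU_N)\,Q_N^\bullet\qquad\text{for }\bullet\in\{\vee,\wedge\}.
\end{equation}
The $U_j$ are obtained by integrating transport equations along $\overline{xy}$. Hence they and their derivatives at $(x,y)$ depend only on $\B$ and its derivatives on this segment. We write
\[ F\sim i\Pdd_x\sum_jU_jT_j \]
if the difference between $F$ and the $N$-th partial sum is in $C^{N-c}(M\times M)$ for all large $N$, with $c$ fixed. For $T_j=T_j^\pm$ or $Q_j^\bullet$, this is a causal light-cone expansion.

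\begin{Thm}\label{thmlight}
Let $\B$ be admissible and symmetric, with $\|\B\|$ arbitrary. Then
\begin{equation}\label{lce}
P^\sea\sim i\Pdd_x\sum_{j=0}^\infty U_j\,T_j^- .
\end{equation}
The same expansion holds for $P^\sea_\wedge$ and, if $\Sigma$ is invertible, for $P^\sea_\res$ and $P^\sea_\F$. Any two of these kernels differ by a smooth function.
\end{Thm}
\noindent By Borel's lemma, \eqref{lce} says that $P^\sea$ is the sum of a smooth function and $i\Pdd_x(U/\sigma_-+U'\log(-\sigma_-))$ with smooth $U$ and $U'$. This is the Hadamard form.

\subsection{Frequency Estimates}
In this subsection $\B$ need not be symmetric, and it may act on $\C^4\otimes\C^d$ for any $d$. We call an operator $X$ \emph{smoothing} if $|H|^jX|H|^l$ is bounded for all $j,l\ge0$.

\begin{Lemma}\label{lemmaD}
The operator $\Lambda(t)=\Omega(t)e^{itH}$ and its inverse are smooth in $t$ with respect to the operator norm. The operator $D$ is smoothing.
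\end{Lemma}
\begin{proof}
Let $V_\tau=V(\cdot+\tau)$. By admissibility, $\tau\mapsto V_\tau$ is a smooth curve in $L^1(\R,\mathrm L(\Hi))$. The Dyson series is an entire function on this Banach space, and
\[ \Lambda(\tau)=W(0,-\infty)[V_\tau],\qquad e^{-i\tau H}S\,e^{i\tau H}=S[V_\tau]. \]
Thus both expressions, and their inverses, are norm-smooth in $\tau$. In particular, $S^{-1}$ is bounded on the domain of every power of $H$. Since
\[ D=S^{-1}(E_+SE_--E_-SE_+), \]
it suffices to show that $Y=E_+SE_-$ is smoothing. The other block is treated in the same way, with $\tau$ replaced by $-\tau$.

The function $\Phi(r)=e^{-r|H|}Ye^{-r|H|}$ is holomorphic for $\re r>0$. Its boundary value $\Phi(i\tau)=E_+S[V_\tau]E_-$ is norm-smooth. Hence $(-\partial_r)^n\Phi(r)=e^{-r|H|}Y_ne^{-r|H|}$ with bounded operators $Y_n$. Integrating $n$ times from $r=\infty$ gives
\[ Y=\frac1{(n-1)!}\int_0^\infty r^{n-1}\,e^{-r|H|}\,Y_n\,e^{-r|H|}\,dr . \]
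As $\||H|^je^{-r|H|}\|\le C_j\,r^{-j}e^{-mr/2}$, the choice $n>j+l$ shows that $|H|^jY|H|^l$ is bounded.
\end{proof}

We define the wave front set $\WF'$ of a kernel by testing with $e^{i\xi x-i\eta y}$. Let $\mathcal V_\pm$ be the set of $(\xi,\eta)\ne0$ for which $\xi$ and $\eta$ both lie in the closed future cone, respectively the closed past cone. Then $\mathcal V_+\cap\mathcal V_-=\varnothing$.

\begin{Lemma}\label{lemmaWF}
We have $\WF'(\K[E_\pm])\subset\mathcal V_\pm$. If $X$ is smoothing, then $\K[X]$ is smooth.
\end{Lemma}
\begin{proof}
Since $\K[X]$ solves the Dirac equation in both variables, $\xi^2=\eta^2=0$ on its wave front set. Testing with compactly supported spinors $f,g$ and with $e^{i\xi x-i\eta y}$ gives $\la u_\xi,Xv_\eta\ra/(2\pi)$, where
\[ u_\xi=\int e^{it(H-\xi^0)}\Lambda(t)^\dagger e^{i\vec\xi\vec x}f(t)\,dt,\qquad
v_\eta=\int e^{it(H-\eta^0)}\Lambda(t)^{-1}\gamma^0e^{i\vec\eta\vec x}g(t)\,dt . \]
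By Lemma~\ref{lemmaD} we may integrate by parts in $t$. Thus $(H-\xi^0)^nu_\xi$ and $(H-\eta^0)^nv_\eta$ are bounded for every $n\ge0$, uniformly in $\xi$ and $\eta$.

Consequently $E_\pm u_\xi$ decays rapidly as $\xi^0\to\mp\infty$, and likewise for $v_\eta$. This gives $\pm\xi^0\ge0$ and $\pm\eta^0\ge0$ on $\WF'(\K[E_\pm])$, which is the first claim. Moreover, $\||H|^{-n}u_\xi\|\le C_n(1+|\xi^0|)^{-n}$, and likewise for $v_\eta$. For smoothing $X$, the wave front set therefore lies in $\{\xi^0=\eta^0=0\}$. Together with $\xi^2=\eta^2=0$, this shows that it is empty.
\end{proof}

\begin{Prp}\label{prpret}
The kernels $\tilde s^\vee$, $\tilde s^\wedge$ and $P^\sea_\wedge$ have the causal light-cone expansions
\[ \tilde s^\bullet\sim i\Pdd_x\sum_jU_jQ_j^\bullet,\qquad P^\sea_\wedge\sim i\Pdd_x\sum_jU_jT_j^- . \]
\end{Prp}
\begin{proof}
The error term in \eqref{had} is of class $C^{N-2}$ and is supported in a cone with vertex $y$. By the standard energy estimates, the sum in \eqref{had} therefore differs from the corresponding Green's function of $L$ by a $C^{N-c}$-function. Applying $i\Pdd_x$ to that Green's function gives $\tilde s^\bullet$. This proves the first formula.

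Let $Z_N^\pm=i\Pdd_x\sum_{j\le N}U_jT_j^\pm$. By \eqref{jump}, $\tilde k=Z_N^+-Z_N^-+r_N$ with $r_N\in C^{N-c}$. Since $P^\sea_\wedge=-\K[E_-]=\K[E_+]-\tilde k$, we have
\[ -\K[E_-]-Z_N^-=\big(\K[E_+]-Z_N^+\big)-r_N . \]
The $T_j^\pm$ are boundary values of functions holomorphic in the tube where $\mp\operatorname{Im}\zeta$ is future-directed and timelike. Hence $\WF'(Z_N^\pm)\subset\mathcal V_\pm$. By Lemma~\ref{lemmaWF}, the left side is microlocally smooth outside $\mathcal V_-$, and the right side is microlocally in the Sobolev space $H^{N-c}$ outside $\mathcal V_+$. These sets being disjoint, $P^\sea_\wedge-Z_N^-\in H^{N-c}_{\rm loc}$. Sobolev's embedding completes the proof.
\end{proof}

\subsection{Comparison with the Retarded Fermionic Projector}
The point of the next argument is that it needs no gap in the spectrum of $\Sigma$.

\begin{proof}[Proof of Theorem~\ref{thmlight}]
Let $f(\lambda)=\chi(\lambda)$ or, if $\Sigma$ is invertible, $f(\lambda)=-\chi(\lambda)/\lambda$. In both cases $f$ is bounded on the spectrum of $\Sigma$ and smooth near $\pm1$, with $f(-1)=1$ and $f(1)=0$. Hence
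\[ f(\lambda)=\tfrac12(1-\lambda)+(1-\lambda^2)\,g(\lambda) \]
on the spectrum, with a bounded Borel function $g$ on $[-1,1]$. The relation $D\Sigma=-\Sigma D$ implies that $D\,g(\Sigma)=g(-\Sigma)\,D$. Using \eqref{pair} and $\Sigma=\epsilon+D$, we obtain
\[ f(\Sigma)-E_-=-\tfrac12D+D\,g(-\Sigma)\,D . \]
Similarly, if $\Sigma$ is invertible, then
\[ E_-\Sigma^{-2}-E_-=E_-\,D\,\Sigma^{-2}D . \]
The right sides are smoothing by Lemma~\ref{lemmaD}. By Lemma~\ref{lemmaWF}, each kernel in \eqref{closed} thus differs from $P^\sea_\wedge$ by a smooth function. Now apply Proposition~\ref{prpret}.
\end{proof}

\section{A Criterion for Causality} \label{seccrit}
\subsection{Statement of the Criterion}
Put $G_0=s$ and $G_\pm=P_\pm$. Every linear combination of products of order $n\ge1$ formed of $s$, $p$, $k$ and $\B$ can be written as
\begin{equation}\label{Fdef}
F[\B]=\sum_{w\in\{0,+,-\}^{n+1}}c_w\;G_{w_0}\,\B\,G_{w_1}\,\B\cdots\B\,G_{w_n},\qquad c_w\in\C .
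\end{equation}
Let $|w|$ be the number of non-zero letters of $w$. A product containing both $P_+$ and $P_-$ is called a \emph{high-energy contribution}. For compactly supported $\B$, every such product is smooth on $M\times M$ \cite[Proposition~6.2]{FT}.

\begin{Thm}\label{thmcrit}
The following statements are equivalent.
\begin{itemize}
\item[(a)] On compactly supported potentials, $F[\B]$ has a causal light-cone expansion.
\item[(b)] If $\phi,\phi'\in C_0^\infty(M,\R)$ agree in a neighborhood of $\overline{xy}$, then $F[\phi\gamma^0]-F[\phi'\gamma^0]$ is smooth near $(x,y)$.
\item[(c)] There are numbers $a_0,a_+,a_-$ such that, for both signs and all $w\in\{0,\pm\}^{n+1}$,
\[ c_w=(i\pi)^{|w|}\times\begin{cases}a_0&\text{if $|w|$ is even}\\ a_\pm&\text{if $|w|$ is odd.}\end{cases} \]
\item[(d)] Up to high-energy contributions, $F$ is a linear combination of the $n$-th order terms of $\tilde s^\vee$, $\tilde s^\wedge$ and $P^\sea_\wedge$.
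\end{itemize}
\end{Thm}
\noindent Thus a combination violating (c) fails to be causal already for electric potentials, and in the weak sense (b). The $n$-th order terms of $\tilde s^\pm$ satisfy (c) with $(a_0,a_+,a_-)=(-1)^n(1,\pm1,\pm1)$. The causal combinations are therefore also spanned by the terms of $\tilde s^\vee,\tilde s^\wedge,\tilde s^+,\tilde s^-$, which correspond to the four distinguished parametrices of \cite{DH}. The non-causal example $-s^-\B P_--P_-\B s^-$ of \cite[Section~6]{FT} violates (c), since $c_{00}=0$ but $c_{--}=2\pi i$.

\subsection{Necessity of the Condition}
For $e\in\{\pm\}^{n+1}$ and $\varsigma\in\{\pm1\}^{n+1}$ we set
\[ f_e(\varsigma)=\sum_{w:\;w_l\in\{0,e_l\}}c_w\prod_{l:\,w_l=0}\Big(-\frac i2\,\varsigma_l\Big)\prod_{l:\,w_l\ne0}\frac{e_l}{2\pi}\,, \]
and we write $f_\pm$ if all $e_l$ are equal to $\pm$. Inserting \eqref{vac} and $1=E_++E_-$ into \eqref{Fdef}, we get
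\begin{equation}\label{Ftime}
F[\phi\gamma^0](t_0,t_{n+1})\,\gamma^0=\sum_e\int f_e(\varsigma)\;R_0\,\phi(t_1)\,R_1\cdots\phi(t_n)\,R_n\;dt_1\cdots dt_n ,
\end{equation}
where $\varsigma_l=\sgn(t_l-t_{l+1})$ and $R_l=E_{e_l}e^{-i(t_l-t_{l+1})H}$.

\begin{Lemma}\label{lemmanec}
If {\rm(b)} holds, then $f_+(\varsigma)=f_-(\varsigma)=0$ unless $\varsigma_0=\dots=\varsigma_n$.
\end{Lemma}
\noindent The difficulty is that all vertices carry the same potential, so that polarization gives only a sum over the $n!$ orderings of the vertices. We separate the orderings by transferring transverse momentum.

\begin{proof}
\emph{Step 1: Polarization.} Fix a non-constant $\varsigma$, and choose distinct times $\bar t_0,\dots,\bar t_{n+1}$ with $\sgn(\bar t_l-\bar t_{l+1})=\varsigma_l$. There is $j\in\{1,\dots,n\}$ with $\varsigma_{j-1}\ne\varsigma_j$. Then $\bar t_j$ is a local extremum of this sequence, so we can move it outside the closed interval with endpoints $\bar t_0,\bar t_{n+1}$ without changing the signs. Let $I_1,\dots,I_n$ be open intervals around $\bar t_1,\dots,\bar t_n$ whose closures are disjoint and avoid $\bar t_0$ and $\bar t_{n+1}$.

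Take $\phi_l=h_l(t)\,g_l(\vec x)$ with real $h_l\in C_0^\infty(I_l)$ and $g_l\in C_0^\infty(\R^3)$. The kernel
\[ \widehat F=\sum_{Z\subset\{1,\dots,n\}}(-1)^{n-|Z|}\,F\Big[\sum_{l\in Z}\phi_l\,\gamma^0\Big] \]
is the sum over all permutations $\rho$ of the expressions \eqref{Ftime} with $\phi_{\rho(l)}$ at the $l$-th vertex. If $x^0=\bar t_0$ and $y^0=\bar t_{n+1}$, then $\phi_j$ vanishes near $\overline{xy}$. Pairing each set $Z\not\ni j$ with $Z\cup\{j\}$ and using (b), we see that $\widehat F$ is smooth near all such $(x,y)$.

\emph{Step 2: High momenta.} Apply $\widehat F(\bar t_0,\bar t_{n+1})\gamma^0$ to $e^{i\lambda y^3}g_{n+1}(\vec y)$ with $g_{n+1}\in C_0^\infty(\R^3)$, and evaluate at $\vec x=0$. By Step~1 the result is $O(\lambda^{-\infty})$ as $\lambda\to\infty$. In momentum space, this means that
\begin{equation}\label{osc}
\int\mu(t,q)\sum_{e,\rho}f_e(\varsigma^\rho)\prod_{l=0}^nE_{e_l}(\vec k_l^\rho)\,e^{-ie_l\,\omega(\vec k_l^\rho)\,(t_l^\rho-t_{l+1}^\rho)}\,dt\,dq=O(\lambda^{-\infty}).
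\end{equation}
Here $t\in I:=I_1\times\dots\times I_n$, $q=(\vec q_1,\dots,\vec q_{n+1})$, and the product is ordered from left to right. Moreover,
\begin{gather*}
\mu(t,q)=\prod_{l=1}^nh_l(t_l)\prod_{l=1}^{n+1}\hat g_l(\vec q_l),\qquad t^\rho=(\bar t_0,t_{\rho(1)},\dots,t_{\rho(n)},\bar t_{n+1}),\\
\vec k_l^\rho=\lambda\vec e_3+\vec q_{n+1}+\sum_{l<r\le n}\vec q_{\rho(r)},\qquad\omega(\vec k)=\big(|\vec k|^2+m^2\big)^{1/2}.
\end{gather*}
The signs $\varsigma^\rho_l=\sgn(t_l^\rho-t_{l+1}^\rho)$ are constant on $I$, and $\varsigma^{\rm id}=\varsigma$.

If $e_{l-1}\ne e_l$ for some $l$, the integral over $t_{\rho(l)}$ is the Fourier transform of $h_{\rho(l)}$ at $\pm(\omega(\vec k^\rho_{l-1})+\omega(\vec k^\rho_l))$. Since $\lambda\le\omega(\vec k_l^\rho)+C|q|$ and $\mu$ decays rapidly in $q$, these terms are $O(\lambda^{-\infty})$. Setting $\nu=1/\lambda$, we are left with
\begin{equation}\label{osc2}
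\sum_\pm e^{\mp i\lambda(\bar t_0-\bar t_{n+1})}\int\mu(t,q)\,J_\pm(\nu,t,q)\,dt\,dq=O(\lambda^{-\infty}),
\end{equation}
where
\[ J_\pm(\nu,t,q)=\sum_\rho f_\pm(\varsigma^\rho)\prod_{l=0}^nE_\pm(\vec k_l^\rho)\,e^{\mp i(\omega(\vec k_l^\rho)-\lambda)(t_l^\rho-t_{l+1}^\rho)} . \]

\emph{Step 3: The functions $J_\pm$ vanish.} For $\vec k=\nu^{-1}\vec e_3+\vec v$ we have
\[ \nu\,\omega(\vec k)=\sqrt{1+2\nu v_3+\nu^2(|\vec v|^2+m^2)} . \]
Thus $\omega(\vec k)-\lambda$ and $E_\pm(\vec k)$ are holomorphic in $\nu$ if $|\nu|\la\vec v\ra$ is small, where $\la\vec v\ra^2=1+|\vec v|^2$. In this region,
\[ \omega(\vec k)-\lambda=v_3+O\big(|\nu|\la\vec v\ra^2\big),\qquad E_\pm(\vec k)=\tfrac12(1\pm\gamma^0\gamma^3)+O\big(|\nu|\la\vec v\ra\big). \]
Hence $J_\pm$ is holomorphic on a disc $|\nu|\le c\la q\ra^{-2}$ and is bounded there, uniformly in $t\in I$ and $q$. It is also uniformly bounded for all real $\nu>0$. By Cauchy's estimates, its Taylor coefficients $J_{\pm,r}(t,q)$ are continuous, are bounded by $C_r\la q\ra^{2r}$, and satisfy
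\[ \Big|J_\pm-\sum_{r<N}\nu^rJ_{\pm,r}\Big|\le C_N\,\nu^N\la q\ra^{2N}\qquad\text{for all }\nu>0 . \]
We may therefore expand \eqref{osc2} term by term. As $\bar t_0\ne\bar t_{n+1}$, the two oscillating factors cannot compensate each other, and induction on $r$ gives $\int\mu\,J_{\pm,r}\,dt\,dq=0$ for all $r$. By multilinearity this also holds for complex $h_l$ and $g_l$. The functions $\hat g_l$ then range over a dense subspace of the Schwartz space, so that $J_{\pm,r}=0$. Consequently, $J_\pm(\nu,t,q)=0$ for all $t\in I$, all $q$ and $0<\nu\le c\la q\ra^{-2}$.

\emph{Step 4: Separation of the orderings.} Choose $\vec q_1=\dots=\vec q_n=\vec e_1$, $\vec q_{n+1}=0$ and a large $\lambda$. Then $\vec k_l^\rho=\lambda\vec e_3+(n-l)\vec e_1$ does not depend on $\rho$. The common matrix factor $\prod_lE_\pm(\vec k_l^\rho)$ is close to the projection $\frac12(1\pm\gamma^0\gamma^3)$ and is thus non-zero. With $\omega_l=(\lambda^2+m^2+(n-l)^2)^{1/2}$, Step~3 yields
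\[ \sum_\rho f_\pm(\varsigma^\rho)\,\exp\Big(\mp i\sum_{l=1}^n(\omega_l-\omega_{l-1})\,t_{\rho(l)}\Big)=0\qquad\text{for all }t\in I . \]
The sequence $\omega_l$ is strictly convex, so the $n$ numbers $\omega_l-\omega_{l-1}$ are distinct. The $n!$ exponentials therefore have distinct frequency vectors and are linearly independent on $I$. The coefficient for $\rho={\rm id}$ gives $f_\pm(\varsigma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmcrit}]
(a)$\Rightarrow$(b). The two potentials agree near $\overline{x'y'}$ for all $(x',y')$ in a fixed neighborhood of $(x,y)$. On this neighborhood the functions $A[\B]$ of Definition~\ref{defcausal} coincide. Hence the difference is of class $C^N$ there for every $N$.

(b)$\Rightarrow$(c). By Lemma~\ref{lemmanec}, there are constants $\alpha_\pm,\beta_\pm$ with
\[ f_\pm(\varsigma)=\alpha_\pm\prod_l(1+\varsigma_l)+\beta_\pm\prod_l(1-\varsigma_l). \]
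The monomials in the $\varsigma_l$ are linearly independent on $\{\pm1\}^{n+1}$. Comparing their coefficients, we find for $w\in\{0,\pm\}^{n+1}$ that
\[ c_w=(2i)^{n+1}(\mp i\pi)^{|w|}\big(\alpha_\pm+(-1)^{n+1-|w|}\beta_\pm\big). \]
Thus $c_w/(i\pi)^{|w|}$ depends only on the sign $\pm$ and the parity of $|w|$. The two even values agree, because both equal $c_{0\cdots0}$.

(c)$\Leftrightarrow$(d). Since $k=P_+-P_-$, the $n$-th order terms of $\tilde s^\vee$ and $\tilde s^\wedge$ satisfy (c) with the triples $(-1)^n(1,1,-1)$ and $(-1)^n(1,-1,1)$. Every product in $P^\sea_\wedge$ contains $P_-$, so its low-energy part is obtained by setting $P_+=0$. Then $P_-=(s^\wedge-s^\vee)/(2\pi i)$, and the sum in \eqref{retF} telescopes to $(\tilde s^\wedge-\tilde s^\vee)/(2\pi i)$ with $P_+=0$. This gives the triple $(-1)^n(0,0,1/(i\pi))$. The three triples form a basis of $\C^3$.

(d)$\Rightarrow$(a). Let $\mathcal N$ be the nilpotent Jordan block of size $n+1$, and apply Proposition~\ref{prpret} to the potential $\B\otimes\mathcal N$. The three perturbation series terminate, and their $n$-th order terms are the coefficients of $\mathcal N^n$. These terms therefore have causal light-cone expansions. The high-energy contributions are smooth.
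\end{proof}

\subsection{Uniqueness of the Causal Expansion}
Consider a series $P=P_-+\sum_{n\ge1}F_n$ with each $F_n$ of the form \eqref{Fdef}. Because $(i\Pdd-m)s=1$ and $(i\Pdd-m)P_\pm=0$, the Dirac equation for $P$ is expressed by the relations
\begin{equation}\label{rec}
c_{0w}=-c_w\qquad\text{for all non-empty words }w .
\end{equation}

\begin{Corollary}
A series satisfying \eqref{rec} is causal to every order if and only if it differs from $P^\sea_\wedge$ only by high-energy contributions.
\end{Corollary}
\begin{proof}
Assume that every order is causal. The triple $(a_0,a_+,a_-)$ can be read off from the words $0\cdots0$ and $0\cdots0\pm$. By \eqref{rec} it changes sign from one order to the next, and to order zero it is $(0,0,1/(i\pi))$. So it agrees with the triple of $P^\sea_\wedge$ to every order. The converse is the implication (d)$\Rightarrow$(a).
\end{proof}

\section{Fermion Loops} \label{secloop}
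In \cite[Proposition~7.6]{FT}, the loop formed with $P^\sea$ is found to vanish to second order. For vector potentials, the closed formula lets us extend this to all even orders by the usual charge conjugation argument. By Theorem~\ref{thmlight}, $P^\sea(x,y)$ is smooth for spacelike separated points. For such points and a matrix $\mathscr U$ with $\gamma^0\mathscr U$ Hermitian, we define the point-split loop
\[ \mathcal L_{\mathscr U}[\B](x,y)=\Tr\big(\mathscr U\,(P^\sea(x,y)+P^\sea(y,x))\big)=2\re\Tr\big(\mathscr U\,P^\sea(x,y)\big). \]
A superscript $c$ denotes conjugation with the anti-unitary involution $\psi\mapsto i\gamma^2\psi^*$, the star being complex conjugation. Then $\slashed A^c=-\slashed A$, whereas an axial potential is left unchanged.

\begin{Prp}
Let $\B$ be symmetric, and let $\Sigma$ be injective (as is the case if $\|\B\|<\pi/2$). Then $\mathcal L_{\mathscr U^c}[\B^c]=\mathcal L_{\mathscr U}[\B]$. In particular, $\mathcal L_{\slashed u}[\slashed A]$ is odd in $A$, so that all its even orders vanish.
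\end{Prp}
\begin{proof}
From $H^c=-H$ and $(\gamma^0)^c=-\gamma^0$ we get $\Omega[\B]^c=\Omega[\B^c]$, $S[\B]^c=S[\B^c]$ and $\epsilon^c=-\epsilon$. Thus $\Sigma[\B]^c=-\Sigma[\B^c]$. By injectivity, $\chi(\Sigma[\B])^c=1-\chi(\Sigma[\B^c])$, so that
\[ P^\sea[\B]^c=P^\sea[\B^c]+\tilde k[\B^c]. \]
The last term vanishes for spacelike separation. The claim follows because $\re\Tr$ is invariant under the conjugation.
\end{proof}

\appendix
\section{The Fermionic Signature Operator} \label{appA}
Let $\B$ be symmetric, with spatial $C^2$-norm bounded by $c/(1+|t|^{2+\varepsilon})$. Consider smooth, spatially compact families of solutions $\psi_m,\phi_m$ which are compactly supported in the mass $m$ within an interval of positive masses. By \cite[Theorems~1.2 and~2.5]{FMR}, there is a unique family of bounded operators $\mathscr S_m$ on the solution spaces such that
\begin{equation}\label{sig}
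\int_\R\Big\la\int\psi_m(t)\,dm,\;\gamma^0\!\int\phi_{m'}(t)\,dm'\Big\ra\,dt=2\pi\int\la\psi_m,\mathscr S_m\phi_m\ra\,dm
\end{equation}
and such that the last integrand is continuous. The fermionic projector of \cite{infinite,FMR} is $-\chi(\mathscr S_m)\,\tilde k$. A formula for $\mathscr S_m$ in terms of time integrals is given in \cite[Proposition~4.4]{FMR}. We derive the form needed here directly from \eqref{sig}.

\begin{Prp}
If solutions are parametrized by $\psi(t)=\Omega(t)u$, then $\mathscr S_m=\Sigma$. Hence $-\chi(\mathscr S_m)\,\tilde k=P^\sea$.
\end{Prp}
\begin{proof}
Let $(\mathfrak hg)_m=\mathrm{PP}\!\int g_{m'}\,dm'/(i(m-m'))$. This operator is bounded on $L^2(\R,\Hi)$, since it multiplies $e^{-i\tau m}$ by $\pi\sgn\tau$. The Dirac equation gives
\[ \partial_t\la\psi_m(t),\phi_{m'}(t)\ra=i(m-m')\,\la\psi_m(t),\gamma^0\phi_{m'}(t)\ra . \]
So the left side of \eqref{sig} is the difference of the limits of $\int\la\psi_m(t),(\mathfrak h\phi(t))_m\ra\,dm$ as $t\to\infty$ and $t\to-\infty$.

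Write $\psi_m=\Omega u_m$ and $\phi_m=\Omega v_m$. As $t\to-\infty$, we may replace $\phi_m(t)$ by $e^{-itH}v_m$, and as $t\to\infty$ by $e^{-itH}Sv_m$, with errors tending to zero in $L^2(\R,\Hi)$. The same holds for $\psi_m$. Next, for every $v\in L^2(\R,\Hi)$ supported in the mass interval,
\[ \mathfrak h\,e^{-itH}v\mp\pi\,e^{-itH}\epsilon v\to0\qquad\text{in }L^2(\R,\Hi)\text{ as }t\to\pm\infty . \]
By density it suffices to check this for $v$ smooth and compactly supported in $(m,\vec k)$. Then $\partial_m\omega$ is bounded below by a positive constant on the support. Integrating by parts in $m$ shows that the $m$-Fourier transform of $e^{\mp it\omega}E_\pm v$ tends to zero in $L^2$ on the half-line $\pm t\tau\le0$, which proves the assertion.

The left side of \eqref{sig} therefore equals
\[ \pi\int\big(\la Su_m,\epsilon Sv_m\ra+\la u_m,\epsilon v_m\ra\big)\,dm=2\pi\int\la u_m,\Sigma v_m\ra\,dm . \]
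The integrand is continuous in $m$ by dominated convergence in the Dyson series. The claim follows from uniqueness.
\end{proof}

In particular, Theorem~\ref{thmlight} shows that \cite[Theorem~1.3]{FMR} remains true when the hypothesis $\|\B\|<\sqrt2-1$ is deleted.

\end{document}
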